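\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\DeclareMathOperator{\reg}{reg}
\newcommand{\Fc}{\mathcal F}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Definition}[Theorem]{Definition}

\begin{document}

\title[Path ideals of gap-free graphs]{Path ideals of gap-free graphs: linear quotients and regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite simple graph and let $I_t(G)$ be the monomial ideal generated by the paths of $G$ with $t$ vertices. It is proved that if $G$ is gap-free and claw-free, then $I_t(G)$ has linear quotients, and hence a linear resolution, for every $t\geq 3$. This completes a theorem of Banerjee, who obtained a linear resolution for $t\leq 6$, and for larger $t$ under an additional hypothesis. Linear quotients are also established for the path ideals of split graphs in which each vertex of the clique has at most two neighbors in the independent set. If three neighbors are allowed, then $\reg(I_t(G))-t$ can be arbitrarily large.
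\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Let $K$ be a field and let $G$ be a finite simple graph whose vertices are the variables of $S=K[x_1,\ldots,x_n]$. For an integer $t\geq 2$, a {\it $t$-path} of $G$ is a sequence $x_{i_1},\ldots,x_{i_t}$ of distinct vertices in which consecutive vertices are adjacent. The {\it $t$-path ideal} of $G$ is
$$I_t(G):=(x_{i_1}\cdots x_{i_t} : x_{i_1},\ldots,x_{i_t}\text{ is a $t$-path of }G)\subset S.$$
Thus $I_2(G)$ is the edge ideal $I(G)$. Path ideals go back to Conca and De Negri \cite{CD}. A graph is {\it gap-free} if it has no induced subgraph consisting of two disjoint edges, and it is {\it claw-free} if it has no induced $K_{1,3}$.

By Fr\"oberg's theorem \cite{F}, $I(G)$ has a linear resolution exactly when the complement of $G$ is chordal. Such graphs are gap-free. The converse fails, but other ideals attached to a gap-free graph often do have linear resolutions. If $G$ is gap-free and claw-free, this is the case for $I(G)^2$ by Nevo \cite{N}, and for all $I(G)^s$ with $s\geq 2$ by Banerjee \cite{B1}. The conjecture of Nevo and Peeva \cite{NP} that large powers of $I(G)$ have linear resolutions for every gap-free graph was recently proved in \cite{D} and \cite{Ha}, and strengthened to linear quotients in \cite{Ch}.

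For path ideals, even the claw-free case has remained incomplete. Banerjee \cite[Theorem 1.1]{B2} proved that if $G$ is gap-free and claw-free, then $I_t(G)$ has a linear resolution for $3\leq t\leq 6$. For $t\geq 7$ he needed to assume also that $G$ has no induced whiskered $K_4$, that is, no induced $K_4$ with a pendant edge at each vertex. Ananthnarayan, Javadekar and Maithani \cite{AJM} obtained linear quotients for $t=3,4,5$. They work with the ideal generated by all connected sets of $t$ vertices (see also \cite{DRSV}), which for claw-free graphs can differ from $I_t(G)$ as soon as $t\geq 6$. These results leave open whether Banerjee's additional hypothesis is necessary.

In this paper, we show that it is not. Our main result, Theorem \ref{main}, states that {\it if $G$ is gap-free and claw-free, then $I_t(G)$ has linear quotients for every $t\geq 3$}. Proposition \ref{glue} gives a criterion for a sum of matroidal ideals to have linear quotients. We apply it in Theorem \ref{split} to the path ideals of all split graphs in which each vertex of the clique has at most two neighbors in the independent set. These graphs need not be claw-free. By Lemma \ref{structure}, they include all the graphs for which Theorem \ref{main} does not follow from \cite{AJM}.

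Section \ref{sec5} shows that both theorems are sharp. In Theorem \ref{example} we construct split graphs, with three neighbors in place of two, for which $\reg(I_t(G))-t$ is any prescribed positive integer. In Remark \ref{ico} we observe that the claw in Theorem \ref{main} cannot be replaced by $K_{1,4}$.

\section{Preliminaries}\label{sec2}

This section fixes the notation and records the known results that we use.

Let $G$ be a graph. The set of neighbors of a vertex $x$ is denoted by $N(x)$, and $N[x]:=N(x)\cup\{x\}$. For $W\subseteq V(G)$, we write $G[W]$ for the induced subgraph on $W$ and $x_W$ for the product of the variables in $W$. We call $W$ {\it traceable} if $G[W]$ has a Hamiltonian path. Hence $I_t(G)$ is generated by the monomials $x_W$, where $W$ runs over the traceable sets of cardinality $t$. The largest cardinality of an independent set of $G$ is denoted by $\alpha(G)$.

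\begin{Definition}
Let $d\geq 1$. A {\it $d$-split partition} of $G$ is a partition $V(G)=Q\sqcup A$ into a clique $Q$ and an independent set $A$ such that every vertex of $Q$ has at most $d$ neighbors in $A$. A graph which admits such a partition is called {\it $d$-split}.
\end{Definition}

Every $d$-split graph is gap-free and has no induced $K_{1,d+2}$.

The {\it regularity} $\reg(M)$ of a nonzero finitely generated graded $S$-module $M$ is the largest value of $j-i$ for which the graded Betti number $\beta_{i,j}(M)$ is nonzero. A nonzero ideal generated in degree $t$ has a {\it linear resolution} if its regularity is $t$.

A monomial ideal has {\it linear quotients} if its minimal monomial generators can be listed as $u_1,\ldots,u_m$ so that each $(u_1,\ldots,u_{i-1}):u_i$ is generated by variables. For ideals generated in one degree, this property implies a linear resolution \cite[Proposition 8.2.1]{HH}. By convention, the zero ideal has both properties.

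Let $\Fc$ be a family of $t$-element sets of variables and put $I(\Fc):=(x_W: W\in\Fc)$. For $z\in W$ and $y\notin W$, we abbreviate $(W\setminus\{z\})\cup\{y\}$ by $W-z+y$. A total order $\prec$ on $\Fc$ gives linear quotients for $I(\Fc)$ if and only if the following holds.
\begin{itemize}
\item[$(*)$] Whenever $U\prec W$, there are $y\in U\setminus W$ and $z\in W$ such that $W-z+y$ belongs to $\Fc$ and precedes $W$.
\end{itemize}
We call $\Fc$ and $I(\Fc)$ {\it matroidal} if for all $B,B'\in\Fc$ and $b\in B\setminus B'$ there is $b'\in B'\setminus B$ with $B-b+b'\in\Fc$. This property is preserved when one fixed set, disjoint from all members of $\Fc$, is added to each of them. Matroidal ideals have linear quotients \cite[Theorem 12.6.2]{HH}.

Finally, the {\it $t$-connected ideal} $J_t(G)$ is generated by the monomials $x_W$ for which $|W|=t$ and $G[W]$ is connected.

\begin{Theorem}[{\cite[Theorem 6.2]{AJM}}]\label{connected}
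Let $t\geq 3$. If $G$ is gap-free and has no induced $K_{1,t}$, then $J_t(G)$ has linear quotients.
\end{Theorem}

\section{Sums of matroidal ideals and linear quotients}\label{sec3}

The path ideals that we consider are not matroidal in general. We will cut their generating sets into matroidal pieces and reassemble the pieces by means of the next proposition.

\begin{Proposition}\label{glue}
Let $\Fc$ be a family of $t$-element sets which is partitioned into matroidal families, called blocks. Let $\omega$ be a map from $\Fc$ to a totally ordered set which is constant on each block. Assume that whenever $U$ and $W$ lie in different blocks and $\omega(U)\leq\omega(W)$, there are $y\in U\setminus W$ and $z\in W$ with
$$W-z+y\in\Fc\quad\text{and}\quad \omega(W-z+y)<\omega(W).$$
Then $I(\Fc)$ has linear quotients.
\end{Proposition}

\begin{proof}
List the blocks so that $\omega$ is weakly increasing, and give each block an order satisfying $(*)$. Let $U\prec W$ in the resulting order on $\Fc$. If $U$ and $W$ are in the same block, then the set required by $(*)$ exists in that block. Otherwise, the hypothesis provides a set $W-z+y\in\Fc$ with $y\in U\setminus W$, and this set lies in an earlier block than $W$.
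\end{proof}

All of our blocks will come from the following construction.

\begin{Lemma}\label{matroid}
Let $E$ be a finite set, let $X_1,\ldots,X_p$ be pairwise disjoint nonempty subsets of $E$, and let $k,r\geq 0$. Then the family of those $k$-element subsets of $E$ which contain at most $r$ of the sets $X_i$ is matroidal.
\end{Lemma}

\begin{proof}
Let $B,B'$ be members of the family and let $b\in B\setminus B'$. Put $B_0:=B\setminus\{b\}$ and $d:=|B'\setminus B|$. Suppose that $B_0\cup\{b'\}$ is not in the family for any $b'\in B'\setminus B$. Adding one element to a set completes at most one $X_i$. Hence $B_0$ contains exactly $r$ of the sets $X_i$, and for each $b'\in B'\setminus B$ there is an index $i$ with $X_i\setminus B_0=\{b'\}$. So $B_0\cup B'$ contains at least $r+d$ of the sets $X_i$. Now $B'$ is obtained from $B_0\cup B'$ by deleting $d-1$ elements, and each deletion destroys at most one $X_i$. Therefore $B'$ contains at least $r+1$ of them, a contradiction.
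\end{proof}

\section{Path ideals and linear quotients}\label{sec4}

In this section we prove the main theorem. The first task is to describe the traceable sets of a $2$-split graph.

Let $F$ be a bipartite graph with parts $C$ and $B$. By a {\it leaf} we mean a vertex of $B$ of degree one. A {\it closed cycle} is a connected component of $F$ which is a cycle. A {\it closed path} is a connected component of $F$ which is a path with two distinct ends, both in $B$. Components of these two kinds are called {\it closed}. Note that every vertex of $C$ in a closed component has degree two. Obstructions of this type were used by Renjith and Sadagopan \cite{RS} in their study of Hamiltonian paths in split graphs. We give a direct proof of the criterion that we need.

\begin{Proposition}\label{trace}
Let $H$ be a graph with a $2$-split partition $C\sqcup B$, where the clique $C$ is nonempty. Let $H_0$ be the bipartite graph obtained from $H$ by deleting the edges inside $C$. Then $H$ has a Hamiltonian path if and only if the following conditions hold.
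\begin{itemize}
\item[(i)] No vertex of $B$ is isolated in $H_0$.
\item[(ii)] The number of leaves plus the number of closed cycles of $H_0$ is at most two.
\item[(iii)] If $H_0$ has a closed path, then $H_0$ is connected.
\end{itemize}
\end{Proposition}

\begin{proof}
Let $P$ be a Hamiltonian path of $H$. Condition (i) is clear, and every leaf is an end of $P$. If a vertex of $B$ of degree two is not an end of $P$, then $P$ uses both of its edges. Since $P$ contains no cycle, every closed cycle must contain an end of $P$. This proves (ii). If $H_0$ has a closed path, then its two leaves are the ends of $P$. Hence $P$ uses all edges of this closed path and coincides with it. This proves (iii).

Conversely, assume (i)--(iii). If $H_0$ has a closed path, then that path is Hamiltonian by (iii). So suppose that it has none. Among the spanning subgraphs of $H_0$ which satisfy (i) and (ii) and have no closed path, choose $F$ with the fewest edges.

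\medskip
{\bf Claim.} Every vertex of $F$ has degree at most two.

\medskip
{\it Proof of the claim.} This holds for the vertices of $C$ by hypothesis. Suppose that $b\in B$ has degree at least three, and let $bq$ be any edge of $F$ at $b$. Deleting $bq$ creates no leaf and no isolated vertex in $B$. By the choice of $F$, it must therefore create a new closed component, and this component contains $b$ or $q$. It cannot contain $q$, whose degree is now at most one. Thus the component of $b$ in $F-bq$ is closed and does not contain $q$.

It follows that $b$ has exactly three neighbors $q_1,q_2,q_3$ in $F$, and that each edge $bq_i$ is a bridge. So $q_1,q_2,q_3$ lie in distinct components $F_1,F_2,F_3$ of $F-b$, and $b$ lies on no cycle. The component of $b$ in $F-bq_1$ is then a closed path, whose ends are leaves of $F$ lying in $F_2$ and $F_3$. The same argument for $bq_2$ yields a leaf of $F$ in $F_1$. Hence $F$ has three leaves, contrary to (ii). This proves the claim.

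\medskip
By the claim, $F$ is a disjoint union of paths and cycles. Deleting one edge from a cycle turns it into a path with exactly one end in $B$. After doing this for every cycle, we have a partition of $V(H)$ into paths. Each of them has an end in $C$, and by (ii) at most two of them have an end in $B$. Arrange the paths in a row so that an end in $B$ occurs only at the very beginning or at the very end. Since $C$ is a clique, consecutive paths are joined by edges of $H$, and we obtain a Hamiltonian path.
\end{proof}

Combining this criterion with the results of Section \ref{sec3}, we obtain the main step of the proof.

\begin{Theorem}\label{split}
If $G$ is a $2$-split graph, then $I_t(G)$ has linear quotients for every $t\geq 2$.
\end{Theorem}

\begin{proof}
Fix a $2$-split partition $Q\sqcup A$ of $G$, and let $\Fc$ be the family of traceable sets of cardinality $t$. As $t\geq 2$, every member of $\Fc$ meets $Q$. We verify the hypotheses of Proposition \ref{glue} in three steps.

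\medskip
{\bf Step 1.} We describe the traceable sets which meet $Q$ in a given nonempty set $C$. Let $L_C$ be the set of vertices of $A$ with exactly one neighbor in $C$, and let $M_C$ be the set of those with at least two. Let $G_C$ be the bipartite graph with parts $C$ and $L_C\cup M_C$ formed by the edges of $G$ between these sets. Denote by $X_1,\ldots,X_p$ the intersections of $A$ with the closed cycles of $G_C$. If $G_C$ is disconnected, denote by $Y_1,\ldots,Y_m$ the intersections of $A$ with its closed paths. If $G_C$ is connected, put $m=0$. These sets are pairwise disjoint, each $X_i$ is contained in $M_C$, and each $Y_j$ has exactly two elements in $L_C$.

Let $B\subseteq L_C\cup M_C$ and $H_0:=G_C[C\cup B]$. A vertex of $B$ has the same neighbors in $H_0$ as in $G_C$. The same is true for a vertex of $C$ which has degree two in $H_0$, since it has at most two neighbors in $A$. Hence the closed components of $H_0$ are exactly the closed components of $G_C$ which are contained in $C\cup B$. If $G_C$ is connected, then condition (iii) of Proposition \ref{trace} is therefore automatic. If $G_C$ is disconnected, then so is $H_0$, because every component of $G_C$ meets $C$. We conclude from Proposition \ref{trace} that, for $B\subseteq A$, the set $C\cup B$ is traceable if and only if
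\begin{equation}\label{crit}
\begin{gathered}
B\subseteq L_C\cup M_C,\qquad |B\cap L_C|+|\{i: X_i\subseteq B\}|\leq 2,\\
\text{and}\quad Y_j\not\subseteq B\ \text{ for } j=1,\ldots,m.
\end{gathered}
\end{equation}

\medskip
{\bf Step 2.} We define $\omega$ and the blocks. For $W\in\Fc$ with $W\cap Q=C$, set
$$\omega(W):=\big(|W\cap A|,\ |W\cap L_C|\big),$$
and compare these pairs lexicographically. The blocks are the nonempty families of the following three types.
\begin{itemize}
\item[(a)] All $t$-element subsets of $Q$.
\item[(b)] For a fixed $C\subseteq Q$ with $0<|C|<t$, all $W\in\Fc$ with $W\cap Q=C$ and $W\cap L_C=\emptyset$.
\item[(c)] For a fixed nonempty $C\subseteq Q$ and a fixed $D\subseteq M_C$ with $|C|+|D|<t$, all $W\in\Fc$ with $W\cap Q=C$ and $W\cap M_C=D$.
\end{itemize}
These families partition $\Fc$, and $\omega$ is constant on each of them.

The block (a) is clearly matroidal. By (\ref{crit}), a block of type (b) consists of the sets $C\cup B$, where $B\subseteq M_C$ has cardinality $t-|C|$ and contains at most two of the sets $X_i$. It is matroidal by Lemma \ref{matroid} with $r=2$.

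The members of a block of type (c) have the form $C\cup D\cup L$, where $L\subseteq L_C$ has cardinality $t-|C|-|D|$. The inequality in (\ref{crit}) does not depend on the choice of $L$, and it holds because the block is nonempty. The only remaining requirement is that $L$ contain none of the pairwise disjoint sets $Y_j\cap L_C$ for which $Y_j\cap M_C\subseteq D$. So this block is matroidal by Lemma \ref{matroid} with $r=0$.

\medskip
{\bf Step 3.} Let $U,W\in\Fc$ lie in different blocks, with $\omega(U)\leq\omega(W)$. Put $C:=W\cap Q$. We have $|U\cap Q|\geq |C|$. Moreover $W\cap A\neq\emptyset$, for otherwise both sets would lie in the block (a).

Suppose first that $U\cap Q\neq C$. Then there is a vertex $y\in (U\cap Q)\setminus W$. Choose any $z\in W\cap A$. All neighbors of $z$ in $W$ lie in $Q$ and so are adjacent to $y$. Thus $y$ can take the place of $z$ in a Hamiltonian path of $G[W]$. Hence $W-z+y\in\Fc$, and the first coordinate of $\omega$ has decreased.

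Suppose next that $U\cap Q=C$. Then $|U\cap A|=|W\cap A|$, and consequently
$$|U\cap L_C|\leq |W\cap L_C|\quad\text{and}\quad |U\cap M_C|\geq |W\cap M_C|.$$
There is a vertex $z\in W\cap L_C$, since otherwise $U$ and $W$ would lie in the same block of type (b). Also $U\cap M_C\neq W\cap M_C$, since otherwise they would lie in the same block of type (c). So there is a vertex $y\in (U\cap M_C)\setminus W$. Compared with $W$, the set $W-z+y$ has one vertex fewer in $L_C$ and contains at most one more $X_i$. As it has at most one vertex in $L_C$, it contains no $Y_j$. By (\ref{crit}), it belongs to $\Fc$. The first coordinate of $\omega$ is unchanged and the second has decreased.

The assertion now follows from Proposition \ref{glue}.
\end{proof}

Brause, Randerath, Schiermeyer and Vumar \cite{BRSV} showed that a connected gap-free and claw-free graph with $\alpha(G)\geq 3$ is perfect. We need the more precise fact that it is split, and we include a proof.

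\begin{Lemma}\label{structure}
Let $G$ be a gap-free and claw-free graph without isolated vertices. If $\alpha(G)\geq 3$, then $G$ is $2$-split.
\end{Lemma}

\begin{proof}
Among the independent sets of cardinality $\alpha(G)$, choose $A$ with the smallest sum of degrees. For $x\notin A$, the set $A_x:=N(x)\cap A$ is nonempty, and it has at most two elements because $G$ is claw-free. It remains to show that $V(G)\setminus A$ is a clique.

Suppose that $u,v\notin A$ are distinct and nonadjacent. If there were $a\in A_u\setminus A_v$ and $b\in A_v\setminus A_u$, then $ua$ and $vb$ would form a gap. So we may assume that $A_u\subseteq A_v$. The set $(A\setminus A_v)\cup\{u,v\}$ is then independent, which forces $|A_v|=2$. Write $A_v=\{a,b\}$ with $a\in A_u$.

Choose $c\in A\setminus\{a,b\}$ and a neighbor $w$ of $c$. The vertex $c$ has no neighbor in $R:=\{u,a,v,b\}$, and in particular $w\notin R$. Put $T:=N(w)\cap R$. Since $G$ is gap-free, $T$ meets every edge of $G[R]$, including $ua$, $av$ and $vb$. Since $G$ is claw-free, $T$ is a clique. If $a\in T$, then $b\notin T$ and so $v\in T$. If $v\in T$, then $u\notin T$ and so $a\in T$. As $T$ meets $av$, we obtain $T=\{a,v\}$. It follows that $ub$ is not an edge. Hence $A_u=\{a\}$, and $u$ is adjacent to none of $v,b,w,c$.

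We claim that $N[u]\subseteq N[a]$. Otherwise, there is a vertex $y\in N(u)\setminus N[a]$. The edges $uy$ and $vb$ do not form a gap, so $y$ is adjacent to $v$ or to $b$. If it is adjacent to $v$, then $a,b,y$ are neighbors of $v$, and claw-freeness shows that $y$ is adjacent to $b$. Thus $y$ is adjacent to $b$ in either case. The same argument, with $wc$ in place of $vb$, shows that $y$ is adjacent to $c$. But then $u,b,c$ are pairwise nonadjacent neighbors of $y$, which is impossible.

Since $v\in N[a]\setminus N[u]$, the degree of $u$ is smaller than that of $a$. So the independent set $A-a+u$ contradicts the choice of $A$.
\end{proof}

We can now prove the main result of the paper.

\begin{Theorem}\label{main}
Let $G$ be a gap-free and claw-free graph. Then $I_t(G)$ has linear quotients for every $t\geq 3$.
\end{Theorem}

\begin{proof}
Isolated vertices divide no minimal generator of $I_t(G)$, so we may delete them. We distinguish two cases.

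\medskip
{\bf Case 1.} Assume that $\alpha(G)\geq 3$. Then $G$ is $2$-split by Lemma \ref{structure}, and Theorem \ref{split} applies.

\medskip
{\bf Case 2.} Assume that $\alpha(G)\leq 2$. Then every set $W$ for which $G[W]$ is connected is traceable. This is the simplest case of a theorem of Chv\'atal and Erd\H{o}s \cite{CE}, and we recall the argument. Suppose that a longest path $P$ of $G[W]$ misses a vertex of $W$. By connectivity, some $z\in W$ outside $P$ has a neighbor on $P$. By maximality, $z$ is adjacent to neither end of $P$, so $P$ has at least three vertices. Since $\alpha(G)\leq 2$, the ends of $P$ are adjacent, and $P$ closes up to a cycle. Starting at $z$ and going around this cycle gives a longer path, a contradiction.

Hence $I_t(G)=J_t(G)$. A claw-free graph has no induced $K_{1,t}$ for $t\geq 3$, so Theorem \ref{connected} completes the proof.
\end{proof}

In particular, the whiskered $K_4$ can be omitted from \cite[Theorem 1.1]{B2}.

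\begin{Corollary}\label{linres}
Let $G$ be a gap-free and claw-free graph. Then $I_t(G)$ has a linear resolution for every $t\geq 3$ and over every field.
\end{Corollary}

\begin{Remark}
The bound $t\geq 3$ cannot be lowered. The $5$-cycle is gap-free and claw-free, but its complement is not chordal. So its edge ideal has no linear resolution.
\end{Remark}

\section{Path ideals and regularity}\label{sec5}

In this section we compute the regularity of some path ideals which lie just outside the scope of Section \ref{sec4}. The complement of a split graph $G$ is chordal. Hence $I(G)$ has a linear resolution, and by \cite{DRSV} so does every $J_t(G)$. The next theorem shows that path ideals behave differently, and that Theorem \ref{split} does not extend to $3$-split graphs.

\begin{Theorem}\label{example}
Let $k\geq 1$ and $t=8k+5$. There is a $3$-split graph $G$ with
$$\reg(I_t(G))=t+k.$$
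\end{Theorem}

\begin{proof}
For $i=1,\ldots,k$, let $D_i$ be the complete graph on $\{u_i,v_i,v_i',w_i\}$ with the edge $u_iw_i$ removed. Let $\Gamma$ be obtained from the disjoint union of the graphs $D_i$ by adding two vertices $z,z'$ and the edges
$$zu_1,\quad w_1u_2,\quad \ldots,\quad w_{k-1}u_k,\quad w_kz'.$$
We define $G$ as follows. Its clique is $Q:=V(\Gamma)$. Its independent set $A$ has one vertex $a_e$ for each edge $e$ of $\Gamma$, adjacent to the two ends of $e$, and two further vertices $\ell$ and $\ell'$, adjacent only to $z$ and $z'$, respectively. Then $Q\sqcup A$ is a $3$-split partition and $t=2|Q|+1$.

A $t$-path of $G$ has at least $|Q|+1$ vertices in $A$, no two of them consecutive. So it contains all of $Q$, alternates between $A$ and $Q$, and has both ends in $A$. Each of $z$ and $z'$ has only two neighbors in $A$. Hence the path contains $\ell$ and $\ell'$, and these are its ends. It follows that the $t$-paths of $G$ correspond to the Hamiltonian paths of $\Gamma$ between $z$ and $z'$.

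Such a path uses all edges outside the graphs $D_i$, as they are bridges. It crosses each $D_i$ either as $u_i,v_i,v_i',w_i$ or as $u_i,v_i',v_i,w_i$, and these choices are independent. Therefore
$$I_t(G)=f\cdot\prod_{i=1}^k\big(a_{u_iv_i}a_{v_i'w_i},\ a_{u_iv_i'}a_{v_iw_i}\big),$$
where $f$ is a monomial of degree $t-2k$ and the $k+1$ factors involve pairwise disjoint sets of variables. The minimal free resolution of $I_t(G)$ is thus the tensor product of those of the factors. An ideal generated by two coprime quadrics has regularity three, so $\reg(I_t(G))=(t-2k)+3k=t+k$.
\end{proof}

These graphs are gap-free and have no induced $K_{1,5}$. In particular, Theorem \ref{connected} becomes false if $J_t(G)$ is replaced by $I_t(G)$.

We next turn to $t=3$. Banerjee \cite{B2} bounded $\reg(I_3(G))$ from above in terms of $\reg(I(G))$ for gap-free graphs. We also need the opposite inequality.

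\begin{Proposition}\label{three}
Let $G$ be a gap-free graph with $I_3(G)\neq 0$. Then
$$\reg(I_3(G))=\max\{3,\ \reg(I(G))\}.$$
\end{Proposition}

\begin{proof}
For an edge $e=\{x,y\}$, let $P_e$ be the ideal generated by the variables in $(N(x)\cup N(y))\setminus e$. Since $x_eP_e\subseteq I_3(G)$, multiplication by the monomials $x_e$ defines a homomorphism
$$\varphi\colon\bigoplus_{e\in E(G)}(S/P_e)(-2)\longrightarrow I(G)/I_3(G).$$
In a gap-free graph, the vertices of any two distinct edges contain a $3$-path. So a monomial in $I(G)\setminus I_3(G)$ is divisible by $x_e$ for exactly one edge $e$, and it does not lie in $P_e$. Conversely, let $g\notin P_e$ be a monomial. The vertices outside $e$ which divide $g$ have no neighbor in $e$, and by gap-freeness they are pairwise nonadjacent. Hence $x_eg\notin I_3(G)$. Thus $\varphi$ is a bijection on monomial bases, and $\reg(I(G)/I_3(G))=2$.

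The exact sequence $0\to I_3(G)\to I(G)\to I(G)/I_3(G)\to 0$ now gives
$$\reg(I_3(G))\leq\max\{\reg(I(G)),3\}$$
and
$$\reg(I(G))\leq\max\{\reg(I_3(G)),2\}.$$
As $\reg(I_3(G))\geq 3$, the assertion follows.
\end{proof}

\begin{Remark}\label{ico}
Let $G$ be the complement of the graph of the icosahedron, an example used by Nevo and Peeva \cite{NP}. It is gap-free, and its independent sets form a triangulated $2$-sphere. Hence $\alpha(G)=3$, and $\reg(I(G))=4$ by Hochster's formula \cite[Theorem 8.1.1]{HH}. So $G$ has no induced $K_{1,4}$, while $\reg(I_3(G))=4$ by Proposition \ref{three}. Therefore the claw in Theorem \ref{main} cannot be replaced by $K_{1,4}$. We do not know whether gap-free graphs without an induced $K_{1,4}$ can have nonlinear $t$-path ideals for arbitrarily large $t$.
\end{Remark}

\begin{thebibliography}{99}

\bibitem{AJM} H. Ananthnarayan, O. Javadekar and A. Maithani, Linear quotients of connected ideals of graphs, {\it J. Algebraic Combin.} {\bf 61} (2025); arXiv:2401.01046.

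\bibitem{B1} A. Banerjee, The regularity of powers of edge ideals, {\it J. Algebraic Combin.} {\bf 41} (2015), 303--321.

\bibitem{B2} A. Banerjee, Regularity of path ideals of gap free graphs, {\it J. Pure Appl. Algebra} {\bf 221} (2017), 2409--2419; arXiv:1409.3583.

\bibitem{BRSV} C. Brause, B. Randerath, I. Schiermeyer and E. Vumar, On the chromatic number of $2K_2$-free graphs, {\it Discrete Appl. Math.} {\bf 253} (2019), 14--24.

\bibitem{Ch} T. Chau, Powers of edge ideals of gap-free graphs have linear quotients eventually, arXiv:2612.09596.

\bibitem{CE} V. Chv\'atal and P. Erd\H{o}s, A note on Hamiltonian circuits, {\it Discrete Math.} {\bf 2} (1972), 111--113.

\bibitem{CD} A. Conca and E. De Negri, $M$-sequences, graph ideals, and ladder ideals of linear type, {\it J. Algebra} {\bf 211} (1999), 599--624.

\bibitem{DRSV} P. Deshpande, A. Roy, A. Singh and A. Van Tuyl, Fr\"oberg's theorem, vertex splittability and higher independence complexes, {\it J. Commut. Algebra} {\bf 16} (2024), 391--410.

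\bibitem{D} L. A. Dupont Garc\'ia, Hall filtrations of weighted graphs and the Nevo--Peeva conjecture, arXiv:2611.33501.

\bibitem{F} R. Fr\"oberg, On Stanley--Reisner rings, in: {\it Topics in Algebra}, Banach Center Publ. {\bf 26}, Part 2, PWN, Warsaw, 1990, 57--70.

\bibitem{Ha} T. H. H\`a, The Nevo--Peeva conjecture on powers of edge ideals, arXiv:2611.36059.

\bibitem{HH} J. Herzog and T. Hibi, {\it Monomial Ideals}, Grad. Texts in Math. {\bf 260}, Springer, 2011.

\bibitem{N} E. Nevo, Regularity of edge ideals of $C_4$-free graphs via the topology of the lcm-lattice, {\it J. Combin. Theory Ser. A} {\bf 118} (2011), 491--501.

\bibitem{NP} E. Nevo and I. Peeva, $C_4$-free edge ideals, {\it J. Algebraic Combin.} {\bf 37} (2013), 243--248.

\bibitem{RS} P. Renjith and N. Sadagopan, Hamiltonian path in split graphs -- a dichotomy, preprint, 2017.

\end{thebibliography}

\end{document}
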